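\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\de}{\partial}

\begin{document}

\title[An exchange lemma for Ozsv\'ath--Szab\'o's algebras]{An exchange lemma for Ozsv\'ath--Szab\'o's Kauffman-states algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

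\begin{abstract}
We deduce Manion--Marengon--Willis's presentation of Ozsv\'ath--Szab\'o's bordered algebras from one elementary lemma about paths. We also give short proofs of their homology and formality theorems, and show that the formality criterion is independent of the grading.
\end{abstract}
\maketitle

\section{Introduction}

Knot Floer homology \cite{OSzHFK,Ras} is an invariant of knots that categorifies the Alexander polynomial. In Ozsv\'ath and Szab\'o's bordered approach \cite{OSz}, one cuts a knot diagram into elementary tangles and assigns to each a bimodule over certain differential graded (dg) algebras $\B(n,k,\Sc)$. These are obtained from an algebra $\B_0(n,k)$, defined by a basis and a multiplication rule, by passing to a quotient and adjoining exterior variables.

To define homomorphisms out of these algebras one wants generators and relations. Manion, Marengon, and Willis supplied them in \cite{MMW}, and used them in \cite{MMW2} to compare $\B(n,k,\Sc)$ with a strands algebra. Our main purpose is to simplify the proof of their presentation.

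\begin{theorem}[{\cite[Theorem 1.1]{MMW}}]\label{thm:B0}
The quiver $\Gamma(n,k)$ and the relations of Definition~\ref{def:Q} present $\B_0(n,k)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{MMW}}]\label{thm:B}
The quiver $\Gamma(n,k,\Sc)$, with the relations, differential, and gradings of Definition~\ref{def:QS}, presents the dg algebra $\B(n,k,\Sc)$.
\end{theorem}

A path in $\Gamma(n,k)$ moves dots across a system of lines, and we call it taut if no line is crossed in both directions. Lemma~\ref{lem:exchange} says that the starting point of a taut path can be moved to any adjacent vertex, by adding one arrow or by commuting one arrow to the front and deleting it. Theorem~\ref{thm:B0} follows by induction on length, and Theorem~\ref{thm:B} is a formal consequence.

We also reprove the other two theorems in the introduction of \cite{MMW}.

\begin{theorem}[{\cite[Theorem 1.3]{MMW}}]\label{thm:introH}
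The complex $\B(n,k,\Sc)$ is the direct sum of its subcomplexes $\Ib_\x\B(n,k,\Sc)\Ib_\y$, whose homology groups have the bases listed in Theorem~\ref{thm:H}.
\end{theorem}

\begin{theorem}[cf.\ {\cite[Theorem 1.4]{MMW}}]\label{thm:formal}
If $\Sc=\varnothing$ or $k\in\{0,n,n+1\}$, then $\B(n,k,\Sc)$ is formal, compatibly with its idempotents and all its gradings. In every other case it is not formal, even as an ungraded differential algebra over $\F_2$.
\end{theorem}

Non-formality is proved in \cite{MMW} for the Alexander multi-grading, and Remark~5.18 there asks whether it persists for the single Alexander grading. Theorem~\ref{thm:formal} shows that it does.

\subsection*{Earlier work and scope}

The proof of Theorem~\ref{thm:B0} in \cite[Section 2.4]{MMW} constructs an inverse to the natural map from the quiver algebra to $\B_0(n,k)$. It defines a preferred path between each pair of vertices by recursion, and then straightens products of preferred paths, using a case analysis for pairs of segments followed by two inductions. A second route to Theorem~\ref{thm:B}, in \cite[Section 4.4]{MMW}, reuses these straightening lemmas. We use the same natural map, but by allowing all taut paths at once we avoid both choosing paths and straightening their products.

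The word ``taut'' and the plan of reducing every path to a taut one come from Braden, Licata, Proudfoot, and Webster \cite[Section 3.2]{BLPW}. They treat chambers of a simple hyperplane arrangement, using generic piecewise linear homotopies; see \cite{LLM} for the relation between their algebras and Ozsv\'ath--Szab\'o's. We need no arrangement or general position argument. Our lemma is instead an analogue of the exchange condition for Coxeter groups, in a situation where, as for fully commutative elements \cite{Ste}, only commutations occur.

The homology computation in \cite{MMW} starts from \cite[Proposition 3.7]{OSz}, which we prove as well. We replace the subsequent splitting theorem and mapping cone induction by the usual argument for balancing $\operatorname{Tor}$; the resulting cycles are of the kind familiar from Tate's work on complete intersections \cite{Tate}. For formality, the Massey product we use, and the quasi-isomorphism for $k=n$, are those of \cite[Section 5.2]{MMW}. The difference is that we deal directly with the indeterminacy of the product, and never use the homology computation. We do not discuss the symmetries or the truncated algebras also studied in \cite{MMW}.

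\subsection*{Organization}

Sections~\ref{sec:B0} and~\ref{sec:B} prove Theorems~\ref{thm:B0} and~\ref{thm:B} from the definitions alone. Section~\ref{sec:Hom} describes the Hom-spaces of $\B(n,k)$ and is needed only for Theorem~\ref{thm:introH}. Section~\ref{sec:H} treats homology and formality, assuming textbook facts about Koszul complexes and triple Massey products.

\section{The quiver presentation of \texorpdfstring{$\B_0$}{B0}}\label{sec:B0}

\subsection{The algebra and the quiver}

Fix $n\ge0$ and $0\le k\le n+1$, and put $P=\F_2[U_1,\dots,U_n]$. All intervals are intervals of integers. Let $V=V(n,k)$ be the set of $k$-element subsets $\x=\{x_1<\dots<x_k\}$ of $[0,n]$. We picture $\x$ as $k$ dots in regions $0,\dots,n$, with line $i$ separating regions $i-1$ and $i$. For $1\le i\le n$, set
\[
v_i(\x,\y)=|\y\cap[i,n]|-|\x\cap[i,n]|.
\]

\begin{definition}[{\cite[Section 3.1]{OSz}}]
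The algebra $\B_0(n,k)$ is the free $P$-module on symbols $f_{\x,\y}$, for $\x,\y\in V$, with the $P$-bilinear product
\begin{equation}\label{eq:product}
f_{\x,\z}f_{\z,\y}=\prod_{i=1}^n U_i^{(|v_i(\x,\z)|+|v_i(\z,\y)|-|v_i(\x,\y)|)/2}\,f_{\x,\y}
\end{equation}
and $f_{\x,\z}f_{\z',\y}=0$ for $\z\ne\z'$. We write $\Ib_\x=f_{\x,\x}$.
\end{definition}

Adjoin square roots $t_i$ of the variables $U_i$. Formula \eqref{eq:product} says that $\B_0(n,k)$ is a $P$-subalgebra of the $V\times V$ matrices over $\F_2[t_1,\dots,t_n]$, under the identification
\begin{equation}\label{eq:matrix}
f_{\x,\y}=\prod_{i=1}^n t_i^{|v_i(\x,\y)|}\,E_{\x,\y},
\end{equation}
where the $E_{\x,\y}$ are the matrix units.

\begin{definition}[{\cite[Section 2.2]{MMW}}]\label{def:Q}
The quiver $\Gamma(n,k)$ has vertex set $V$ and loops labeled $U_1,\dots,U_n$ at each vertex. Whenever $\x'\in V$ is obtained from $\x$ by moving a dot from region $i-1$ to region $i$, there is an arrow $\x\to\x'$ labeled $R_i$ and an arrow $\x'\to\x$ labeled $L_i$. Paths are multiplied from left to right, and $\Ib_\x$ also denotes the trivial path at $\x$. Let $Q$ be the path algebra over $\F_2$ modulo the following relations, imposed at every vertex from which both sides spell paths:
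\begin{enumerate}
\item $U_iA=AU_i$ for every label $A$;
\item $R_iL_i=U_i$ and $L_iR_i=U_i$;
\item $R_iR_j=R_jR_i$, $L_iL_j=L_jL_i$, and $R_iL_j=L_jR_i$ for $|i-j|>1$.
\end{enumerate}
\end{definition}

An arrow labeled $R_i$ or $L_i$ is a \emph{step of index $i$}. Each step $a$ has a reverse step $\bar a$. A \emph{walk} is a path, possibly trivial, made up of steps. By (1), the sum of all loops labeled $U_i$ is central, so $Q$ is a $P$-algebra spanned over $P$ by walks. Any two vertices are joined by a walk, since $L$-steps lead from every vertex to $[0,k-1]$.

\begin{definition}
A walk is \emph{taut} if there is no $i$ for which it contains both $R_i$ and $L_i$.
\end{definition}

In any walk from $\x$ to $\y$, the number of labels $R_i$ minus the number of labels $L_i$ is $v_i(\x,\y)$. Hence
\begin{equation}\label{eq:count}
\text{a taut walk from $\x$ to $\y$ has exactly $|v_i(\x,\y)|$ steps of index $i$.}
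\end{equation}

\subsection{The exchange lemma}

\begin{lemma}\label{lem:exchange}
Let $\delta$ be a taut walk from $\x$ to $\y$, and let $a\colon\x\to\x'$ be a step of index $i$. There is a taut walk $\delta'$ from $\x'$ to $\y$ such that $a\delta'$ equals $\delta$ or $U_i\delta$ in $Q$.
\end{lemma}

\begin{proof}
If the label of $a$ does not occur in $\delta$, then $\delta'=\bar a\delta$ is taut, and $a\delta'=U_i\delta$ by (2).

Otherwise write $\delta=\alpha a'\beta$, where $a'$ is the first step with the same label as $a$. By tautness, $\alpha$ has no step of index $i$. The two ends of $\alpha$ are the sources of $a$ and $a'$, so they have the same intersection with $\{i-1,i\}$. Along $\alpha$, region $i$ is emptied by each $R_{i+1}$, filled by each $L_{i+1}$, and otherwise untouched. These two labels therefore occur equally often in $\alpha$, and by tautness neither occurs. The same count for region $i-1$ excludes $R_{i-1}$ and $L_{i-1}$. Thus no step of $\alpha$ touches region $i-1$ or $i$, and the relations (3) move $a'$ to the front, giving $\delta=a\delta'$. The labels have only been permuted, so $\delta'$ is taut.
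\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B0}]
Define a $P$-algebra homomorphism $F\colon Q\to\B_0(n,k)$ by sending $\Ib_\x$ to $E_{\x,\x}$, the loop $U_i$ at $\x$ to $t_i^2E_{\x,\x}$, and a step $\x\to\x'$ of index $i$ to $t_iE_{\x,\x'}=f_{\x,\x'}$. This is well defined, because the two sides of each relation have the same endpoints and give the same monomial in the $t_i$.

Fix $\y$. The trivial walk at $\y$ is taut, and every vertex can be reached from $\y$ by steps, so Lemma~\ref{lem:exchange} provides a taut walk to $\y$ from every $\x$.

We claim that $\gamma\in P\delta$ whenever $\gamma$ and $\delta$ are walks from the same vertex $\x$ to $\y$ and $\delta$ is taut. Induct on the length of $\gamma$. If $\gamma$ is trivial, so is $\delta$, by \eqref{eq:count}. If $\gamma=a\gamma'$ for a step $a$, take $\delta'$ from Lemma~\ref{lem:exchange}. By induction $\gamma'\in P\delta'$, so $\gamma\in Pa\delta'\subset P\delta$.

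Thus $\Ib_\x Q\Ib_\y=P\delta$. By \eqref{eq:matrix} and \eqref{eq:count} we have $F(\delta)=f_{\x,\y}$, which freely generates the $P$-module $\Ib_\x\B_0(n,k)\Ib_\y$. So $F$ maps $\Ib_\x Q\Ib_\y$ bijectively onto $\Ib_\x\B_0(n,k)\Ib_\y$ for all $\x$ and $\y$.
\end{proof}

\begin{remark}
The isomorphism $F$ is $P$-linear and preserves each $\Ib_\x$, so it is an isomorphism of $P^V$-algebras, as in \cite{MMW}. The proof is unchanged if $\F_2$ is replaced by any commutative ring, so it also covers the integral version used in \cite{LM}.
\end{remark}

\section{The quiver presentation of \texorpdfstring{$\B$}{B}}\label{sec:B}

In $\B_0(n,k)$, let $R_i$ be the sum of the $f_{\x,\x'}$ over all arrows $\x\to\x'$ labeled $R_i$, and define $L_i$ likewise. Fix $\Sc\subset[1,n]$.

\begin{definition}[{\cite[Section 3]{OSz}}]\label{def:B}
Let $\J\subset\B_0(n,k)$ be the two-sided ideal generated by $R_iR_{i+1}$ and $L_{i+1}L_i$ for $1\le i<n$, and by all $U_i\Ib_\x$ with $\x\cap\{i-1,i\}=\varnothing$. Set
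\[
\B(n,k)=\B_0(n,k)/\J,\qquad \B(n,k,\Sc)=\B(n,k)[C_i\mid i\in\Sc]/(C_i^2),
\]
where the $C_i$ are central. The differential vanishes on $\B(n,k)$ and satisfies $\de C_i=U_i$.

The \emph{Alexander multi-grading}, or \emph{weight}, $w=(w_1,\dots,w_n)\in(\frac12\Z)^n$ is given in terms of \eqref{eq:matrix} by $w(E_{\x,\y})=0$, $w(t_i)=\frac12e_i$, and $w(C_i)=e_i$, where $e_1,\dots,e_n$ is the standard basis. Let $\#_C$ count the factors $C_i$ in a monomial. The \emph{single Alexander grading} and the \emph{Maslov grading} are, respectively,
\begin{equation}\label{eq:gradings}
\sum_{i\notin\Sc}w_i-\sum_{i\in\Sc}w_i\qquad\text{and}\qquad \#_C-2\sum_{i\in\Sc}w_i.
\end{equation}
\end{definition}

\begin{definition}[{\cite[Section 3]{MMW}}]\label{def:QS}
Form $\Gamma(n,k,\Sc)$ by adding to $\Gamma(n,k)$ a loop labeled $C_i$ at each vertex, for each $i\in\Sc$. Its relations are (1)--(3) and
\begin{enumerate}
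\setcounter{enumi}{3}
\item $C_i^2=0$, and $C_iA=AC_i$ for every label $A$;
\item $R_iR_{i+1}=0$ and $L_{i+1}L_i=0$;
\item $U_i=0$ at each vertex $\x$ with $\x\cap\{i-1,i\}=\varnothing$.
\end{enumerate}
The differential sends each loop $C_i$ to the loop $U_i$ at the same vertex and kills the other arrows. Steps of index $i$ have weight $\frac12e_i$, loops $U_i$ and $C_i$ have weight $e_i$, and the other two gradings are given by \eqref{eq:gradings}.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $C_i$ be the sum of the loops with that label, so that the loop at $\x$ is $C_i\Ib_\x$. The relations (4) say exactly that the $C_i$ are central and square to zero. Hence (1)--(4) present $Q[C_i\mid i\in\Sc]/(C_i^2)$, which $F$ identifies with $\B_0(n,k)[C_i\mid i\in\Sc]/(C_i^2)$. The paths in (5) and (6) become the nonzero products $\Ib_\x g$, where $g$ is one of the listed generators of $\J$. These products generate $\J$, because $\sum_\x\Ib_\x=1$. So (1)--(6) present $\B(n,k,\Sc)$. The differentials and gradings agree on arrows, and therefore everywhere.
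\end{proof}

\begin{remark}
The unrefined grading of \cite[Section 3.3]{MMW} is defined on the quiver side. It takes values in the free abelian group on symbols $\tau_i,\beta_i$, and gives $R_i$ degree $\tau_i$, $L_i$ degree $\beta_i$, and $U_i,C_i$ degree $\tau_i+\beta_i$. The relations are homogeneous and $\de$ preserves degree, so this grading passes to $\B(n,k,\Sc)$ too.
\end{remark}

\section{Hom-spaces and generating intervals}\label{sec:Hom}

\subsection{Counting holes}

\begin{definition}[{\cite[Definitions 3.5 and 3.6]{OSz}}]
We call $\x,\y\in V$ \emph{far} if $|x_m-y_m|\ge2$ for some $m$. If they are not far, a \emph{generating interval} for them is an interval $[j+1,j']$, with $0\le j<j'\le n$, such that $\x\cap\y\cap[j,j']=[j+1,j'-1]$ and $v_i(\x,\y)=0$ for all $i\in[j+1,j']$.
\end{definition}

Both notions are easier to handle in terms of empty regions, or holes (compare \cite{LM}). For $0\le i\le n+1$, let $h_i(\x)=|[0,i-1]\setminus\x|$. This rises from $0$ to $n+1-k$ in increments of $0$ or $1$, and $v_i(\x,\y)=h_i(\y)-h_i(\x)$. So \eqref{eq:product} can be read as follows:
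\begin{equation}\label{eq:distance}
\begin{gathered}
\text{the exponent of $U_i$ in $f_{\x,\z}f_{\z,\y}$ is the distance from $h_i(\z)$}\\
\text{to the interval with endpoints $h_i(\x)$ and $h_i(\y)$.}
\end{gathered}
\end{equation}
For $1\le b\le n-k$, the set $G_b(\x)=\{i\mid h_i(\x)=b\}$ is a nonempty subinterval of $[1,n]$. Put
\[
G_b(\x,\y)=G_b(\x)\cap G_b(\y),\qquad p_b(\x,\y)=\prod_{i\in G_b(\x,\y)}U_i,
\]
where an empty product is $1$.

\begin{lemma}\label{lem:holes}
The vertices $\x$ and $\y$ are far if and only if some $G_b(\x,\y)$ is empty. If they are not far, their generating intervals are the sets $G_b(\x,\y)$.
\end{lemma}

\begin{proof}
We have $y_m\ge x_m+2$ for some $m$ if and only if $|\x\cap[0,i-1]|>|\y\cap[0,i]|$ for some $i$. Equivalently, $h_i(\x)<b<h_{i+1}(\y)$ for some $i$ and $b$, which says that some $G_b(\y)$ lies entirely before $G_b(\x)$. Interchanging $\x$ and $\y$ completes the first claim.

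Both entries of the pair $(h_i(\x),h_i(\y))$ are nondecreasing in $i$, and the pair is unchanged from $i$ to $i+1$ exactly when $i\in\x\cap\y$. So a generating interval is the same as a nonempty level set of this pair that avoids $0$ and $n+1$ and has a value of the form $(b,b)$.
\end{proof}

\subsection{The ideal \texorpdfstring{$\J$}{J}}

In view of Lemma~\ref{lem:holes}, the next statement is \cite[Proposition 3.7]{OSz}.

\begin{proposition}\label{prop:Hom}
For all $\x,\y\in V$, the $P$-module $\Ib_\x\J\Ib_\y$ is generated by the elements $p_b(\x,\y)f_{\x,\y}$ with $1\le b\le n-k$.
\end{proposition}

\begin{proof}
Let $\J'$ be the $P$-span of these elements for all $\x,\y$. Matrix transposition preserves both $\J$ and $\J'$. If $i\in G_b(\x,\y)$ and $\z\in V$, then either $h_i(\z)=b$ and $U_i$ divides $p_b(\z,\y)$, or $h_i(\z)\ne b$ and $U_i$ occurs in $f_{\x,\z}f_{\z,\y}$ by \eqref{eq:distance}. Hence $f_{\x,\z}\cdot p_b(\z,\y)f_{\z,\y}$ is a multiple of $p_b(\x,\y)f_{\x,\y}$. So $\J'$ is a left ideal and, by transposition, a two-sided ideal. It contains the paths in (5), whose endpoints are far. It contains those in (6), for which $G_b(\x)=\{i\}$ with $b=h_i(\x)$. Thus $\J\subset\J'$.

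It remains to show that $p_b(\x,\y)f_{\x,\y}\in\J$. Suppose first that $G_b(\x,\y)$ contains some $i$. Write $G_b(\x)=[j+1,j']$, so that $j$ and $j'$ are consecutive holes of $\x$, and let $\z=(\x\cup\{j,j'\})\setminus\{i-1,i\}$. Then $h_l(\z)$ is $b-1$ for $j<l<i$, is $b+1$ for $i<l\le j'$, and is $h_l(\x)$ otherwise. Since $h_l(\y)\le b$ for $l<i$ and $h_l(\y)\ge b$ for $l>i$, rule \eqref{eq:distance} gives
\[
p_b(\x,\y)f_{\x,\y}=f_{\x,\z}\,(U_i\Ib_\z)\,f_{\z,\y}\in\J.
\]

If $G_b(\x,\y)$ is empty, then after transposing we may assume $y_m\ge x_m+2$ for some $m$. Let $\z=\{x_1,\dots,x_m,y_{m+1},\dots,y_k\}$, and obtain $\z'$ from $\z$ by replacing $x_m$ with $x_m+2$. Along the sequence $\x,\z,\z',\y$ each dot moves monotonically. As the dots keep their order, no line is crossed in both directions, so each $h_i$ is monotone along the sequence. By \eqref{eq:distance}, $f_{\x,\y}=f_{\x,\z}f_{\z,\z'}f_{\z',\y}$, and the middle factor is $\Ib_\z R_{x_m+1}R_{x_m+2}\in\J$.
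\end{proof}

\section{Homology and formality}\label{sec:H}

\subsection{Homology}

Let $g_1,\dots,g_r$ be a regular sequence in a commutative $\F_2$-algebra $R$. We use the fact that the Koszul complex $R\otimes\Lambda(\theta_1,\dots,\theta_r)$, with $\de\theta_b=g_b$, is a free resolution of $R/(g_1,\dots,g_r)$ \cite[Section 4.5]{Wei}. Here $\Lambda$ denotes an exterior algebra over $\F_2$. In a polynomial ring, nonconstant monomials in disjoint sets of variables form a regular sequence.

The $\Ib_\x$ are orthogonal idempotent cycles with sum $1$, which gives the direct sum in Theorem~\ref{thm:introH}. The rest of that theorem is the following statement.

\begin{theorem}\label{thm:H}
If $\x$ and $\y$ are far, then $\Ib_\x\B(n,k,\Sc)\Ib_\y=0$. Otherwise write $G_b=G_b(\x,\y)$ for the generating intervals and $p_b=p_b(\x,\y)$. Let $T=\{b\mid G_b\cap\Sc\ne\varnothing\}$, and choose $i_b\in G_b\cap\Sc$ for each $b\in T$. Then $H_*(\Ib_\x\B(n,k,\Sc)\Ib_\y)$ has a basis represented by
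\[
p\prod_{b\in T}\Bigl(C_{i_b}\frac{p_b}{U_{i_b}}\Bigr)^{\varepsilon_b}f_{\x,\y},
\]
where $\varepsilon_b\in\{0,1\}$ and $p$ is a monomial in the $U_i$ with $i\notin\Sc$ that is divisible by no $p_b$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:Hom} identifies the complex with $P/(p_1,\dots,p_{n-k})\otimes\Lambda(C)$, where $C=(C_i)_{i\in\Sc}$. In the far case some $p_b$ is $1$. Otherwise the $p_b$ form a regular sequence. Let $K=P\otimes\Lambda(C)\otimes\Lambda(\theta)$, with $\de C_i=U_i$ and $\de\theta_b=p_b$, and consider the quotient maps
\[
P/(p_1,\dots,p_{n-k})\otimes\Lambda(C)\ \longleftarrow\ K\ \longrightarrow\ \F_2[U_i\mid i\notin\Sc]\otimes\Lambda(\theta).
\]
Both are quasi-isomorphisms, since each is the augmentation of a Koszul resolution tensored over $P$ with a bounded complex of free modules.

On the right, $\de\theta_b=0$ for $b\in T$, and the remaining $p_b$ still form a regular sequence. So the homology there has basis $p\prod_{b\in T}\theta_b^{\varepsilon_b}$, with $p$ and $\varepsilon_b$ as in the statement. These elements lift to the cycles
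\[
p\prod_{b\in T}\Bigl(\theta_b+C_{i_b}\frac{p_b}{U_{i_b}}\Bigr)^{\varepsilon_b}\in K,
\]
whose images on the left are the stated elements.
\end{proof}

\subsection{Formality}

Let $\A$ be a differential algebra over $\F_2$, and let $H$ be its homology algebra, with zero differential and no higher products. Formality of $\A$ may be defined by a zig-zag of quasi-isomorphisms between $\A$ and $H$, or by an $A_\infty$ quasi-isomorphism $H\to\A$. The following classical obstruction applies to both definitions and involves no grading.

\begin{lemma}\label{lem:Massey}
Let $a,b,c\in\A$ be cycles with $ab=\de u$ and $bc=\de u'$. If $\A$ is formal, then $[uc+au']\in H[c]+[a]H$.
\end{lemma}

\begin{proof}
The class of $uc+au'$ modulo $H[c]+[a]H$ is the triple Massey product, which depends only on $[a],[b],[c]$. It is preserved by quasi-isomorphisms and vanishes when $\de=0$; this settles the case of a zig-zag. Given an $A_\infty$ quasi-isomorphism $\varphi\colon H\to\A$, we may take $a,b,c$ to be $\varphi_1(\alpha),\varphi_1(\beta),\varphi_1(\gamma)$, where $\alpha\beta=\beta\gamma=0$, and take $u=\varphi_2(\alpha,\beta)$ and $u'=\varphi_2(\beta,\gamma)$. The $A_\infty$ equation with three inputs then reads $uc+au'=\de\varphi_3(\alpha,\beta,\gamma)$.
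\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
The differential is zero if $\Sc=\varnothing$, and also if $k=0$, where every $U_i$ lies in $\J$. If $k\ge n$, no vertex has two holes, so $\J=0$ and $\B(n,k)$ is free over $P$. The quotient map
\[
\B(n,k,\Sc)\longrightarrow\B(n,k)/(U_i\mid i\in\Sc),\qquad C_i\mapsto0,
\]
is then a direct sum of augmentations of Koszul resolutions. It is therefore a quasi-isomorphism onto an algebra with zero differential, and it respects idempotents and all gradings.

Now let $1\le k\le n-1$ and $i\in\Sc$. Choose $j\in[1,n]$ with $|i-j|=1$. The lines $i$ and $j$ border three consecutive regions. Since $0\le k-1\le n-2$, some $\x\in V$ occupies the middle one and neither of the other two. Let $a$ and $c$ be the steps out of $\x$ of indices $i$ and $j$. The paths in (5) and (6), which generate $\J$, have weights $\frac12(e_l+e_{l+1})$ and $e_l$. So $\J$ is zero in weight $\frac12e_j$, and in weight $e_i$ it is spanned by loops from (6). Hence $c\ne0$ and $U_i\Ib_\x\ne0$ in $\B(n,k)$.

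We have $a\bar a=\de(C_i\Ib_\x)$, and $\bar ac=0$ by (5). If $\B(n,k,\Sc)$ were formal, Lemma~\ref{lem:Massey} would give cycles $z,z'$ and an element $s$ with
\[
C_ic=zc+az'+\de s.
\]
Multiply on the left by $\Ib_\x$ and take the component with $w=e_i+\frac12e_j$ and $\#_C=1$. This is legitimate because $\de$ preserves $w$ and lowers $\#_C$ by one. We may thus assume that $z=\Ib_\x z$ and that $z$, $z'$, $s$ have bidegrees $(w,\#_C)$ equal to
\[
(e_i,\,1),\qquad(\tfrac12e_i+\tfrac12e_j,\,1),\qquad(e_i+\tfrac12e_j,\,2).
\]
All weights are nonnegative and $C_l$ has weight $e_l$, so $z'=s=0$ and $z\in\{0,C_i\Ib_\x\}$. But $C_i\Ib_\x$ is not a cycle. Therefore $z=0$ and $C_ic=0$, contradicting $c\ne0$.
\end{proof}

\begin{thebibliography}{MMW21}

\bibitem[BLPW10]{BLPW}
T.~Braden, A.~Licata, N.~Proudfoot, and B.~Webster,
\emph{Gale duality and Koszul duality},
Adv. Math. \textbf{225} (2010), 2002--2049. arXiv:0806.3256.

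\bibitem[LLM20]{LLM}
A.~D. Lauda, A.~M. Licata, and A.~Manion,
\emph{From hypertoric geometry to bordered Floer homology via the $m=1$ amplituhedron},
arXiv:2009.03981.

\bibitem[LM19]{LM}
A.~D. Lauda and A.~Manion,
\emph{Ozsv\'ath--Szab\'o bordered algebras and subquotients of category $\mathcal O$},
arXiv:1910.03770.

\bibitem[MMW20]{MMW2}
A.~Manion, M.~Marengon, and M.~Willis,
\emph{Strands algebras and Ozsv\'ath and Szab\'o's Kauffman-states functor},
Algebr. Geom. Topol. \textbf{20} (2020), 3607--3706.

\bibitem[MMW21]{MMW}
A.~Manion, M.~Marengon, and M.~Willis,
\emph{Generators, relations, and homology for Ozsv\'ath--Szab\'o's Kauffman-states algebras},
Nagoya Math. J. \textbf{244} (2021), 60--118. Numbering follows arXiv:1903.05654.

\bibitem[OSz04]{OSzHFK}
P.~Ozsv\'ath and Z.~Szab\'o,
\emph{Holomorphic disks and knot invariants},
Adv. Math. \textbf{186} (2004), 58--116.

\bibitem[OSz18]{OSz}
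P.~Ozsv\'ath and Z.~Szab\'o,
\emph{Kauffman states, bordered algebras, and a bigraded knot invariant},
Adv. Math. \textbf{328} (2018), 1088--1198. arXiv:1603.06559.

\bibitem[Ras03]{Ras}
J.~Rasmussen,
\emph{Floer homology and knot complements},
Ph.D. thesis, Harvard University, 2003.

\bibitem[Ste96]{Ste}
J.~R. Stembridge,
\emph{On the fully commutative elements of Coxeter groups},
J. Algebraic Combin. \textbf{5} (1996), 353--385.

\bibitem[Tat57]{Tate}
J.~Tate,
\emph{Homology of Noetherian rings and local rings},
Illinois J. Math. \textbf{1} (1957), 14--27.

\bibitem[Wei94]{Wei}
C.~A. Weibel,
\emph{An introduction to homological algebra},
Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
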